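\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\IG}{\mathrm{IG}}
\newcommand{\IGl}{\mathrm{IG}(2,2n+1)}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{A short proof of the quantum Pieri rule\\ for the odd symplectic Grassmannian of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Pech's quantum Pieri rule for $\IGl$. The quantum terms are computed in the projective space $\PP^{2n}$, where they record the locus swept out by the lines of a Schubert variety. No transversality theorem and no previously known Gromov--Witten invariant is needed. The presentation and the semisimplicity of the quantum cohomology ring follow.
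\end{abstract}

\section*{Introduction}

Quantum Pieri rules are known for the usual Grassmannians \cite{bertram,buch} and for the isotropic ones \cite{BKT2,LL}. The variety $X=\IGl$ of isotropic planes for a skew form of rank $2n$ on $\C^{2n+1}$ is close to these, but it is not homogeneous, and its Schubert varieties cannot always be moved into general position. Its quantum Pieri rule is the main theorem of Pech's paper \cite{pech}. The proof there shows that the spaces of stable maps of degree one are smooth, deduces an enumerativity theorem from a transversality lemma of Graber, and counts lines case by case under two lists of genericity conditions. The classical terms, and the Poincar\'e dual basis which converts the counts into products, come from Schubert calculus on $\IG(2,2n+2)$.

Other approaches have appeared since. Mihalcea and Shifler \cite{MS} compute the product by the divisor class on every $\IG(m,2n+1)$, by analysing the components of curve neighborhoods. Gonzales, Pech, Perrin and Samokhin \cite{GPPS} prove that the moduli spaces are irreducible and that the invariants are enumerative, and then relate invariants to intersection numbers on $\IG(m+1,2n+3)$. One can also compare the invariants of a linear section with those of the ambient homogeneous space, as in \cite{perrin,BP}; see \cite{GLLX} for the related quantum Lefschetz principle. This last approach takes the quantum cohomology of the ambient space as an input.

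Here we prove the whole rule directly. Two distinct points of $X$ lie on a line of $X$ exactly when the corresponding lines of $\PP^{2n}$ meet. A dimension count turns this remark into the formula
\[
 c_i\star\beta=c_i\cup\beta+q\,\pi_*p^*\bigl(\xi^{i-1}\cup p_*\pi^*\beta\bigr),\qquad i=1,2,
\]
where $c_1,c_2$ are the special classes, $\pi$ and $p$ are the projections of the point--line incidence variety to $X$ and $\PP^{2n}$, and $\xi$ is the hyperplane class (see \ref{sec:reduction}). The right-hand side is easy to evaluate on Schubert classes (see \ref{sec:qpieri}). We do not need to know that the moduli spaces are smooth or irreducible, and we use neither general translates nor the dual basis. Apart from basic intersection theory \cite{fulton}, the inputs are the classical Pieri rule of the usual Grassmannian, from which we derive that of $X$ in \ref{sec:pieri}, and two formal properties of the virtual class. In \ref{sec:qpres} we recover the presentation and the semisimplicity of the quantum ring. The exceptional collection of \cite{pech} is independent of the Pieri rule and is not discussed.

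The Pieri rules, their corollary and the restriction formulas of \ref{sec:embed} are due to Pech, and the cell decomposition to Mihai \cite{mihai}; all are reproved below. Our method belongs to the ``quantum to classical'' circle of ideas \cite{BKT1}, which Leung and Li \cite{LL} applied to tautological subbundles on homogeneous Grassmannians. The kernel of a curve was introduced by Buch \cite{buch}. The idea of replacing general position by a birational comparison with a fiber product comes from Buch and Mihalcea \cite{BM}. What we add is that on $X$ a fiber product over $\PP^{2n}$ suffices, and that the lack of homogeneity affects a single fiber, which is too small to contribute.

\section{Classical cohomology}

Fix $n\geq 2$, a complex vector space $V$ of dimension $2n+1$, and a skew form $\omega$ on $V$ whose kernel $K$ has dimension one. Let $G=\mathrm{G}(2,V)$, with tautological subbundle $\cS$. The form $\omega$ is a section of $\det\cS^*=\OO(1)$, and $X$ is its zero locus. Write $\jj:X\hookrightarrow G$ for the inclusion. Any $\Sigma\in X$ has a basis $u,v$ with $v\notin K$, so that moving $u$ changes $\omega(u,v)$ to first order. Thus $X$ is smooth of dimension $4n-3$, and its anticanonical bundle is $\OO(2n)$ by adjunction.

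Cohomology has integer coefficients, and a class in $\HH^{2d}$ is said to have degree $d$. The \emph{special classes} are $c_i=c_i(\cS^*|_X)$ for $i=1,2$.

\subsection{Schubert varieties}

Choose a basis $e_1,\dots,e_{2n+1}$ of $V$ such that $\omega(e_i,e_k)\neq0$ exactly when $i+k=2n+3$. The spaces $F_r=\langle e_1,\dots,e_r\rangle$ form an isotropic flag, with $F_1=K$. For $1\leq r<s\leq 2n+1$, the Schubert variety
\[
 \Omega(r,s)=\{\Sigma\in G\mid \Sigma\cap F_r\neq0,\ \Sigma\subset F_s\}
\]
of $G$ has dimension $r+s-3$ and class $\sigma_{2n-r,\,2n+1-s}$. Set $\sigma_{a,b}=0$ unless $2n-1\geq a\geq b\geq0$, and $\sigma_a=\sigma_{a,0}$. For $(a,b)$ in this range the Pieri rule of $G$ \cite[\S14.7]{fulton} reads
\begin{equation}\label{eq:pieriG}
 \sigma_1\cup\sigma_{a,b}=\sigma_{a+1,b}+\sigma_{a,b+1},\qquad
 \sigma_{1,1}\cup\sigma_{a,b}=\sigma_{a+1,b+1}.
\end{equation}
We have $\sigma_k=c_k(V/\cS)$, $c_1=\jj^*\sigma_1$ and $c_2=\jj^*\sigma_{1,1}$.

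The Schubert varieties of $X$ are the intersections $\Omega(r,s)\cap X$ with $r+s\neq2n+3$. As in \cite{pech}, we denote them by $X_{a,b}$, where $(a,b)$ runs over $\Lambda=\Lambda_-\sqcup\Lambda_+$ and
\begin{align*}
 \Lambda_-&=\{(a,b)\mid a\geq b\geq0,\ a+b\leq 2n-3\}, & (r,s)&=(2n-a,\,2n+1-b),\\
 \Lambda_+&=\{(a,b)\mid 2n-1\geq a>b,\ a+b\geq 2n-2\}, & (r,s)&=(2n-a,\,2n-b).
\end{align*}
The first line corresponds to $r+s\geq2n+4$ and the second to $r+s\leq 2n+2$. The set $\Lambda$ has $\binom{2n+1}{2}-n=2n^2$ elements, namely the $(n-2)$-strict partitions with $a\leq2n-1$ and the pair $(2n-1,-1)$. Let $\tau_{a,b}$ be the class of $X_{a,b}$. Set $\tau_{a,b}=0$ for $(a,b)\notin\Lambda$, and $\tau_a=\tau_{a,0}$.

\subsection{Comparison with the usual Grassmannian}\label{sec:embed}

\begin{lem}\label{lem:restriction}
The classes $\tau_{a,b}$ with $(a,b)\in\Lambda$ have degree $a+b$ and form a basis of $\HH^*(X)$. Moreover:
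\begin{enumerate}
 \item if $a+b\leq2n-3$, then $\jj^*\sigma_{a,b}=\tau_{a,b}$;
 \item if $a+b\geq2n-2$, then $\jj_*\tau_{a,b}=\sigma_{a,b+1}$, so that $\jj_*$ is injective in degrees $\geq 2n-2$;
 \item if $a+b\geq2n-2$ and $2n-1\geq a\geq b\geq0$, then $\jj^*\sigma_{a,b}=\tau_{a,b}+\tau_{a+1,b-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The open cell of $\Omega(r,s)$ is the affine space of planes spanned by
\[
 u=e_r+\sum_{i<r}u_ie_i,\qquad v=e_s+\sum_{k<s,\ k\neq r}v_ke_k.
\]
If $r+s\leq2n+2$, then $\omega(u,v)=0$ and the cell lies in $X$. If $r+s=2n+3$, then $\omega(u,v)=\omega(e_r,e_s)\neq 0$ and the cell misses $X$. If $r+s\geq2n+4$, then $i=2n+3-s$ satisfies $2\leq i<r$, and the coefficient of $u_i$ in $\omega(u,v)$ is the nonzero constant $\omega(e_i,e_s)$. So $X$ cuts out of the cell a reduced affine space of dimension $r+s-4$.

In the last case this affine space is dense in the divisor $\Omega(r,s)\cap X$ of $\Omega(r,s)$. Indeed, the boundary of the cell is a union of prime divisors $\Omega(r',s')$ with $r'+s'=r+s-1\geq2n+3$, and none of these lies in $X$.

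Hence $X$ is paved by affine spaces with closures $X_{a,b}$, of codimension $a+b$, and their classes form a basis. For $(a,b)\in\Lambda_-$ the intersection $\Omega(r,s)\cap X$ is proper and generically reduced, which gives (1). For $(a,b)\in\Lambda_+$ we have $X_{a,b}=\Omega(r,s)$, which gives (2). For $(a,b)\notin\Lambda$ both sides of these formulas vanish. Finally,
\[
 \jj_*\jj^*\sigma_{a,b}=\sigma_1\cup\sigma_{a,b}=\sigma_{a,b+1}+\sigma_{a+1,b},
\]
so (3) follows from (2).
\end{proof}

In particular $c_1=\tau_1$, and $c_2=\tau_{1,1}$ when $n\geq3$. For $n=2$ the pair $(1,1)$ is not in $\Lambda$ and $c_2=\tau_2$. The notation $c_2$ covers both cases.

\subsection{Pieri formula}\label{sec:pieri}

\begin{prop}[Classical Pieri rule]\label{prop:pieri}
For $(a,b)\in\Lambda$,
\begin{align*}
 c_1\cup\tau_{a,b}&=\begin{cases}
 \tau_{a,b+1}+2\tau_{a+1,b}+\tau_{a+2,b-1}&\text{if $a+b=2n-3$,}\\
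 \tau_{a+1,b}+\tau_{a,b+1}&\text{otherwise,}
 \end{cases}\\
 c_2\cup\tau_{a,b}&=\begin{cases}
 \tau_{a+1,b+1}+\tau_{a+2,b}&\text{if $a+b\in\{2n-4,2n-3\}$,}\\
 \tau_{a+1,b+1}&\text{otherwise.}
 \end{cases}
\end{align*}
\end{prop}

\begin{proof}
For $(a,b)\in\Lambda_-$, apply $\jj^*$ to \eqref{eq:pieriG} and use parts (1) and (3) of Lemma \ref{lem:restriction}. For $(a,b)\in\Lambda_+$, part (2) allows us to check the formulas after applying $\jj_*$. By the projection formula they then become \eqref{eq:pieriG} for $\sigma_{a,b+1}$.
\end{proof}

\section{Quantum cohomology}

The ring $\QH^*(X)$ is $\HH^*(X)\otimes\Z[q]$, with $\deg q=2n$ and with the product
\[
 \alpha\star\beta=\alpha\cup\beta+\sum_{d\geq1}q^d(\alpha\star\beta)_d,
 \qquad \int_X(\alpha\star\beta)_d\cup\gamma=I_d(\alpha,\beta,\gamma)\quad\text{for all }\gamma.
\]
Here $I_d$ is the Gromov--Witten invariant of genus zero and degree $d$. We shall prove the following result, which is \cite[Theorem 1]{pech}.

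\begin{theo}[Quantum Pieri rule]\label{theo:qpieri}
For $n\geq 2$ and $(a,b)\in\Lambda$,
\begin{align*}
 c_1\star\tau_{a,b}&=\begin{cases}
 \tau_{a+1,b}+\tau_{a,b+1}&\text{if $a<2n-1$, $a+b\neq2n-3$,}\\
 \tau_{a,b+1}+2\tau_{a+1,b}+\tau_{a+2,b-1}&\text{if $a+b=2n-3$,}\\
 \tau_{2n-1,b+1}+q\tau_b&\text{if $a=2n-1$, $b\neq2n-2$,}\\
 q(\tau_{2n-1,-1}+\tau_{2n-2})&\text{if $a=2n-1$, $b=2n-2$,}
 \end{cases}\\
 c_2\star\tau_{a,b}&=\begin{cases}
 \tau_{a+1,b+1}&\text{if $a<2n-1$, $a+b\notin\{2n-4,2n-3\}$,}\\
 \tau_{a+1,b+1}+\tau_{a+2,b}&\text{if $a+b\in\{2n-4,2n-3\}$,}\\
 q\tau_{b+1}&\text{if $a=2n-1$, $b\neq2n-3$,}\\
 q(\tau_{2n-1,-1}+\tau_{2n-2})&\text{if $a=2n-1$, $b=2n-3$.}
 \end{cases}
\end{align*}
\end{theo}

These products have degree at most $4n-1<\deg q^2$, so only invariants of degree one occur in their quantum terms. We express these invariants on $\PP(V)$ in \ref{sec:reduction} and evaluate them in \ref{sec:qpieri}.

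\subsection{Reduction to projective space}\label{sec:reduction}

Let $M_r=\overline{\mathcal M}_{0,r}(X,1)$. Its virtual class $[M_r]^{\vir}$ has dimension $6n-6+r$, and $I_1(\alpha,\beta,\gamma)$ is the integral of $\ev_1^*\alpha\cup\ev_2^*\beta\cup\ev_3^*\gamma$ over $[M_3]^{\vir}$; it is symmetric in its arguments. We use two standard facts, which hold for any smooth projective target \cite{BF,behrend}.
\begin{itemize}
 \item[(V1)] On an open subset of $M_r$ which is smooth of the expected dimension, the virtual class restricts to the fundamental class.
 \item[(V2)] The map $\varphi:M_3\to M_2$ forgetting the third point is the universal curve, with universal map $\ev_3$, and $[M_3]^{\vir}$ is the flat pull-back $\varphi^*[M_2]^{\vir}$.
\end{itemize}

Let $\xi$ be the hyperplane class of $\PP(V)=\PP^{2n}$, and consider the incidence variety
\[
 Z=\{(L,\Sigma)\in\PP(V)\times X\mid L\subset\Sigma\},\qquad p:Z\to\PP(V),\quad \pi:Z\to X.
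\]
It is the projective bundle $\PP(\cS|_X)$, so it is smooth of dimension $4n-2$. The fiber of $p$ over $L$ is $\PP(L^\perp/L)$. Thus $p$ is a $\PP^{2n-2}$-bundle away from the point $K$, and $p^{-1}(K)=\PP^{2n-1}$.

\begin{prop}\label{prop:reduction}
For $i=1,2$ and all $\beta,\gamma\in\HH^*(X)$,
\[
 I_1(\beta,\gamma,c_i)=\int_{\PP(V)}\xi^{i-1}\cup p_*\pi^*\beta\cup p_*\pi^*\gamma.
\]
\end{prop}

\begin{proof}
A stable map $f:C\to X$ of degree one sends one component isomorphically onto a line and contracts the others. This line is a pencil $\{\Sigma\mid L\subset\Sigma\subset U\}$ with $\dim L=1$ and $\dim U=3$. We call $L$ the \emph{kernel} of $f$. Since $\cS$ restricts to $\OO\oplus\OO(-1)$ on the line, we have $\HH^0(C,f^*\cS)=L$ and $\HH^1(C,f^*\cS)=0$. By cohomology and base change, the kernel defines a morphism $\kappa:M_2\to\PP(V)$, and $\varphi^*\kappa^*\OO(-1)$ is a subbundle of $\ev_3^*\cS$.

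We first remove the third marked point. With $\eta=\varphi^*\kappa^*\xi$, the Whitney formula gives
\[
 \ev_3^*c_2=\eta\cup(\ev_3^*c_1-\eta).
\]
Integration along the fibers of $\varphi$ sends $\ev_3^*c_1$ to $1$, because the maps have degree one, and it kills the classes pulled back from $M_2$. It therefore sends $\ev_3^*c_i$ to $\kappa^*\xi^{i-1}$, and (V2) yields
\begin{equation}\label{eq:two}
 I_1(\beta,\gamma,c_i)=\int_{[M_2]^{\vir}}\kappa^*\xi^{i-1}\cup\ev_1^*\beta\cup\ev_2^*\gamma.
\end{equation}

Now let $\Delta\subset\PP(V)\times\PP(V)$ be the diagonal, and let $W=(p\times p)^{-1}(\Delta)\subset Z\times Z$. The points of $W$ are the triples $(L,\Sigma_1,\Sigma_2)$ with $\Sigma_1,\Sigma_2\in X$ and $L\subset\Sigma_1\cap\Sigma_2$, so we have a proper morphism $\psi=(\kappa,\ev_1,\ev_2):M_2\to W$. We claim that, as classes on $Z\times Z$,
\begin{equation}\label{eq:diagonal}
 \psi_*[M_2]^{\vir}=(p\times p)^*[\Delta].
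\end{equation}

Let $W^\circ\subset W$ be the open set where $L\neq K$ and $\Sigma_1\neq\Sigma_2$. It is smooth of dimension $2n+2(2n-2)=6n-4$. Its complement is the union of $\PP^{2n-1}\times\PP^{2n-1}$ and of a copy of $Z$. Since $n\geq2$,
\begin{equation}\label{eq:small}
 \dim(W\setminus W^\circ)=4n-2<6n-4.
\end{equation}
For a point of $W^\circ$, the line of Pl\"ucker space joining $\Sigma_1$ and $\Sigma_2$ is the pencil of planes between $L$ and $\Sigma_1+\Sigma_2$. It lies in $X$ because $\Sigma_1+\Sigma_2\subset L^\perp$. Conversely, a map in $\psi^{-1}(W^\circ)$ has no contracted component, by stability, and is the line joining its two marked points. Joining two distinct points works in families, so $\psi$ is an isomorphism over $W^\circ$.

Both sides of \eqref{eq:diagonal} come from the Chow group $A_{6n-4}(W)$, the right-hand side as a refined pull-back \cite[\S6.2]{fulton}. Both restrict to the fundamental class on $W^\circ$: the left by (V1), and the right because $p\times p$ is smooth along $W^\circ$. Their difference thus comes from $A_{6n-4}(W\setminus W^\circ)$, which is zero by \eqref{eq:small}. This proves \eqref{eq:diagonal}.

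By the projection formula, \eqref{eq:two} now equals
\[
 \int_{Z\times Z}(p\times p)^*[\Delta]\cup\bigl((p^*\xi^{i-1}\cup\pi^*\beta)\times\pi^*\gamma\bigr)
 =\int_{\Delta}(\xi^{i-1}\cup p_*\pi^*\beta)\times p_*\pi^*\gamma,
\]
as required.
\end{proof}

\subsection{Quantum Pieri rule}\label{sec:qpieri}

\begin{proof}[Proof of Theorem \ref{theo:qpieri}]
The operators $p_*\pi^*$ and $\pi_*p^*$ are adjoint for the intersection pairings. Hence Proposition \ref{prop:reduction} says that
\begin{equation}\label{eq:operator}
 c_i\star\beta=c_i\cup\beta+q\,\pi_*p^*\bigl(\xi^{i-1}\cup p_*\pi^*\beta\bigr).
\end{equation}

Take $\beta=\tau_{a,b}$, and let $(r,s)$ be the pair attached to $(a,b)$. The variety $\pi^{-1}(X_{a,b})$ has dimension $4n-2-a-b$, and $p$ maps it into $\PP(F_s)$. Its dimension exceeds that of $\PP(F_s)$ by $2n-2-a\geq1$ if $(a,b)\in\Lambda_-$, and by $2n-1-a$ if $(a,b)\in\Lambda_+$. So $p_*\pi^*\tau_{a,b}=0$ when $a<2n-1$, and in that case the theorem reduces to Proposition \ref{prop:pieri}.

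If $a=2n-1$, then $X_{a,b}=\{\Sigma\mid K\subset\Sigma\subset F_{2n-b}\}$. A point $L\neq K$ of $\PP(F_{2n-b})$ lies in exactly one such plane, namely $K+L$. Therefore
\[
 p_*\pi^*\tau_{2n-1,b}=[\PP(F_{2n-b})]=\xi^{b+1}.
\]
On the other hand, $\pi_*p^*\xi^{k+1}$ is by definition the $k$-th Segre class of $\cS|_X$ \cite[\S3.1]{fulton}, which equals $\jj^*c_k(V/\cS)=\jj^*\sigma_k$. Thus \eqref{eq:operator} and Proposition \ref{prop:pieri} give
\[
 c_1\star\tau_{2n-1,b}=\tau_{2n-1,b+1}+q\,\jj^*\sigma_b,\qquad
 c_2\star\tau_{2n-1,b}=q\,\jj^*\sigma_{b+1}.
\]
By Lemma \ref{lem:restriction}, $\jj^*\sigma_k=\tau_k$ for $k\neq2n-2$, while $\jj^*\sigma_{2n-2}=\tau_{2n-2}+\tau_{2n-1,-1}$. Since $\tau_{2n-1,2n-1}=0$, these are the remaining cases of the theorem.
\end{proof}

\subsection{Quantum presentation and semisimplicity}\label{sec:qpres}

We end with the consequences drawn in \cite{pech}. Let $y_1=x_1+x_2$ and $y_2=x_1x_2$. Let $h_k\in\Z[y_1,y_2]$ be the complete symmetric polynomial of degree $k$ in $x_1,x_2$, and put $g_k=h_k(x_1^2,x_2^2)$. In determinantal notation, $h_k=\det(y_{1+j-i})_{1\leq i,j\leq k}$, where $y_0=1$ and $y_l=0$ for $l\notin\{0,1,2\}$, and $g_n=h_{2n+1}/y_1$.

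\begin{cor}
Sending $y_i$ to $c_i$ gives an isomorphism
\[
 \Z[y_1,y_2,q]/(h_{2n},\,g_n+q)\cong\QH^*(X).
\]
Specializing $q$ to any nonzero complex number in $\QH^*(X)\otimes\C$ gives a semisimple algebra.
\end{cor}

\begin{proof}
Let $\rho:\Z[y_1,y_2]\to\QH^*(X)$ be the ring homomorphism sending $y_i$ to $c_i$. In degrees below $2n$ the two products agree, so $\rho(h_k)=\jj^*\sigma_k$ for $k<2n$. Sorting monomials by the parity of their exponents gives $g_k=h_{2k}-y_2g_{k-1}$. Hence
\begin{equation}\label{eq:orbit}
 \rho(g_{n-1})=\sum_{k=0}^{n-1}(-1)^k\jj^*\sigma_{2n-2-k,k}=\tau_{2n-1,-1},
\end{equation}
the sum telescoping by Lemma \ref{lem:restriction}(3). Using $h_{2n}=y_1h_{2n-1}-y_2h_{2n-2}$ and Theorem \ref{theo:qpieri}, we obtain
\begin{align*}
 \rho(h_{2n})&=c_1\star\tau_{2n-1}-c_2\star(\tau_{2n-2}+\tau_{2n-1,-1})=0,\\
 \rho(g_n)&=-c_2\star\tau_{2n-1,-1}=-q.
\end{align*}
So $\rho$ factors through $A=\Z[y_1,y_2]/(h_{2n})$, and it is $\Z[q]$-linear if $q$ acts on $A$ as $-g_n$. By \eqref{eq:orbit}, Lemma \ref{lem:restriction} and descending induction on $a$, every $\tau_{a,b}$ lies in the image of $\jj^*$, which is generated by $c_1$ and $c_2$. Thus $\rho$ is onto modulo $q$, hence onto by induction on the degree.

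Let $\zeta$ be a primitive $(2n+1)$-th root of unity. Then
\[
 h_{2n}=\prod_{k=1}^{2n}(x_1-\zeta^kx_2)=\prod_{k=1}^{n}\bigl(y_1^2-(2+\zeta^k+\zeta^{-k})\,y_2\bigr),
\]
so $\operatorname{Spec}(A\otimes\C)$ is a reduced union of $n$ parabolas meeting only at the origin. On each of them $y_1$ is a coordinate, and $q$ is a constant multiple of $y_1^{2n}$ by homogeneity. The constant is nonzero, since $g_n$ takes the value $1/(1+\zeta^k)$ at $(x_1,x_2)=(\zeta^k,1)$. It follows that $A\otimes\C$ is a torsion-free $\C[q]$-module of rank $2n^2$, whose fibers over $q\neq0$ consist of reduced points. As $\QH^*(X)$ also has rank $2n^2$, the surjection $A\to\QH^*(X)$ becomes injective over $\C$. It is then injective over $\Z$, because $h_{2n}$ is monic in $y_1$ and so $A$ is a free abelian group.
\end{proof}

\end{document}
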